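\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tq}{\widetilde q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

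\title{Quenched KAM tori for wave equations with a white-noise potential:\\
a short proof from a quartic normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_\omega=-\partial_x^2+\rho\,\partial_xB(x,\omega)$ act on $(0,\pi)$ with
Dirichlet conditions, where $B$ is a Brownian motion and $\rho\ne0$.
Dong, Jian and Yuan proved that, almost surely, the equation
$u_{tt}+A_\omega u+f(u)=0$ has Cantor families of small invariant tori over
every finite set of positive modes, for every odd analytic $f$ with a nonzero
cubic term. Their proof uses a partial Birkhoff normal form of degree ten.
We give a proof with a single quartic normalization. The mean of the noise is
an independent Gaussian mass, and an elementary polynomial argument in this
mass shows that the linear frequencies are almost surely Diophantine.
Resonances of low order are then absent at small amplitude, and the others can
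be counted crudely. The proof also shows that the excluded part of the action
box $[\nu,2\nu]^b$ has relative measure $O(\nu^\beta)$ for any prescribed
$\beta>0$, in place of $\beta<1/6$.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Nonlinear wave equation; white-noise potential; quenched KAM theory;
Diophantine frequencies; quartic normal form.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
37K55, 35L71, 60H40, 34L40.

\tableofcontents

\section{Introduction}
This paper concerns the Dirichlet problem
\begin{equation}\label{eq:NLW}
 u_{tt}+A_\omega u+f(u)=0,\qquad
 A_\omega=-\partial_x^2+\rho\,\partial_xB(x,\omega),\qquad 0<x<\pi.
\end{equation}
Here $\rho\ne0$ is real, $B$ is a standard Brownian motion in $x$, and $f$ is
an odd function, real analytic near the origin, with
\begin{equation}\label{eq:f}
 f(u)=\kappa u^3+O(u^5),\qquad \kappa\ne0.
\end{equation}
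The potential is a distribution. The operator goes back to Fukushima and
Nakao~\cite{FN}, and for each continuous path it is covered by the theory of
singular Sturm--Liouville operators~\cite{SS}.

Wayne~\cite{Wayne} obtained quasi-periodic solutions of nonlinear wave
equations by using a regular potential as a parameter. When the linear part is
fixed, one varies the amplitudes instead. This was done by
P\"oschel~\cite{PoschelWave} for a constant potential and by Yuan~\cite{Yuan06}
for smooth ones. Yuan~\cite{Yuan03} also extended P\"oschel's abstract KAM
theorem~\cite{Poschel} to finitely many hyperbolic directions. For white noise,
Dong, Jian and Yuan treated first the cubic Schr\"odinger
equation~\cite{DJYNLS} and then~\eqref{eq:NLW} in~\cite{DJY}. The latter paper
contains the only earlier proof we know of the theorem below, which it
establishes for $\beta<1/6$ and with $o(\sqrt\nu)$ in place of $O(\nu^{3/4})$.

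Denote by $\lambda_1<\lambda_2<\cdots$ the eigenvalues of $A_\omega$ and by
$\phi_n$ real $L^2$-normalized eigenfunctions. Put
\[
 \mu_n=\sqrt{\lambda_n}\in[0,\infty)\cup i(0,\infty),\qquad
 \cH=\{n:\lambda_n<0\},\qquad h=|\cH|.
\]
For a set $J$ of $b$ indices with $\lambda_j>0$, and for $\xi\in(0,\infty)^b$,
the linear equation has the invariant torus
\begin{equation}\label{eq:linear-torus}
 u=\sum_{j\in J}\sqrt{2\xi_j/\mu_j}\,\cos\theta_j\,\phi_j,\qquad
 u_t=-\sum_{j\in J}\sqrt{2\mu_j\xi_j}\,\sin\theta_j\,\phi_j,\qquad
 \theta\in\T^b.
\end{equation}

\begin{theorem}[Almost-sure quenched KAM tori]\label{thm:main}
For each $\rho\ne0$ there is a measurable event $\Omega_*$ of probability one
with the following property. Let $\omega\in\Omega_*$; then $0$ is not an
eigenvalue of $A_\omega$. Let $f$ be as in \eqref{eq:f}, let
$J\subset\{n:\lambda_n>0\}$ have $b$ elements, $1\le b<\infty$, and let
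$\beta>0$. There are $\nu_0,C>0$, depending on $\omega,f,J,\beta$, such that
for $0<\nu<\nu_0$ the box $\Pi_\nu=[\nu,2\nu]^b$ contains a Cantor set
$\Pi_\nu^*$ with
\begin{equation}\label{eq:measure}
 |\Pi_\nu\setminus\Pi_\nu^*|\le C\nu^\beta|\Pi_\nu|,
\end{equation}
and the following holds for every $\xi\in\Pi_\nu^*$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Equation \eqref{eq:NLW} has a real-analytic invariant $b$-torus in
$H_0^1(0,\pi;\R)\times L^2(0,\pi;\R)$ on which the motion is quasi-periodic.
Its embedding is within $C\nu^{3/4}$ of \eqref{eq:linear-torus} in the energy
norm.
\item The normal linearized equations reduce to constant elliptic oscillators
and $h$ hyperbolic pairs. Thus the torus is normally elliptic and linearly
stable in the normal directions if $\lambda_1>0$. Otherwise it has $h$ stable
and $h$ unstable normal directions.
\item Each trajectory $(u,u_t)$ on the torus extends holomorphically to a strip
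around the real time axis, with values in the complexified energy space. In
particular it is real analytic in time and
$u\in C(\R;H^1_0)\cap C^1(\R;L^2)\cap C^2(\R;H^{-1})$. It solves
\eqref{eq:NLW} in $H^{-1}$ and, equivalently, in the mild sense.
\end{enumerate}
\end{theorem}

\begin{remark}[What is quoted]
Apart from textbook facts, the proof uses one outside result: the existence
part of the KAM theorem of P\"oschel and Yuan, stated as
Theorem~\ref{thm:KAM}. It is also used in~\cite{DJY}, and it says nothing about
the size of the Cantor set. The spectral asymptotics, the nonresonance and
twist conditions, the normal form and the measure estimate are all proved here.
\end{remark}

The length of the argument in~\cite{DJY} comes from its measure estimate. There
the frequencies $\mu_n$ are only known to satisfy no exact integer relation.
The general bound for the excluded parameters then gives a relative measure of
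about $\alpha^{1/2}/\nu$, where $\alpha$ is the Diophantine constant of the KAM
theorem. This requires $\alpha\ll\nu^2$ and a still smaller perturbation,
hence four successive normalizations and a calculus of divided operators that
is stable under Poisson brackets.

We make the nonresonance quantitative instead
(Propositions~\ref{prop:dioph} and~\ref{prop:melnikov}). A resonance with
Fourier index $k$ can then meet $\Pi_\nu$ only if $|k|$ exceeds a fixed
negative power of $\nu$. If the Diophantine exponent in the KAM theorem is
large, these resonances have negligible total measure even for $\alpha=\nu$.
So one normalization suffices. Its generating function is explicit and is
bounded by a Hilbert--Schmidt estimate. Crude eigenvalue asymptotics, obtained
from the min--max principle, replace the stochastic analysis of~\cite{DJYSpec},
and negative eigenvalues need no separate estimates.

Several ideas are borrowed. We keep the plan of~\cite{DJYNLS,DJY}, including the
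normalization of only those terms with at most two normal factors and the
proof of the twist by analyticity in the path. The product over sign choices in
Proposition~\ref{prop:dioph} is also from~\cite{DJY}, where it is shown not to
vanish identically along constant potentials. What we add is a lower bound for
it, obtained just beyond a branch point. Selecting a mass to obtain Diophantine
frequencies is a standard device; see~\cite{Bambusi,LY,BGR} and, recently,
\cite{KG}. The replacement of large frequency differences by integers in
Lemma~\ref{lem:types} follows the measure estimate of~\cite{Poschel}. Finally,
it is well known that tori are very abundant near a Diophantine equilibrium or
torus; see~\cite{DG,JV} in finite dimensions and~\cite{BB} for related results
on PDEs.

Section~\ref{sec:prelim} gives the deterministic spectral facts.
Section~\ref{sec:prob} constructs $\Omega_*$, Section~\ref{sec:NF} performs the
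normalization, and Section~\ref{sec:KAM} proves Theorem~\ref{thm:main}.
Appendix~\ref{app} matches our statement of the KAM theorem with its sources.

\section{Preliminaries}\label{sec:prelim}
\subsection{The operator and its high frequencies}
For real $\sigma\in C[0,\pi]$, let $A_\sigma=-\partial_x^2+\sigma'$ be the
operator with quadratic form
\[
 \mathfrak a_\sigma[u]=\int_0^\pi (u')^2\dd x-\int_0^\pi\sigma\,(u^2)'\dd x,
 \qquad u\in H_0^1.
\]
This is the quasi-derivative realization of~\cite{SS}, and $A_\omega=A_\sigma$
with $\sigma=\rho B$. The last integral is at most
$2\|\sigma\|_\infty\|u\|_2\|u'\|_2$ in modulus. Hence
$\mathfrak a_\sigma[u]+C\|u\|_2^2\asymp\|u\|_{H^1}^2$ for large $C$, and
$A_\sigma$ is self-adjoint with compact resolvent. The eigenvalues are simple,
because for an eigenfunction $\phi$ the pair $(\phi,\phi'-\sigma\phi)$ solves a
linear first-order system with continuous coefficients, and $\phi(0)=0$.

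\begin{lemma}\label{lem:asymptotics}
If $\sigma$ is H\"older continuous with exponent $1/3$, then
$\lambda_n=n^2+O(n^{2/3})$. Consequently
\begin{equation}\label{eq:asymptotics}
 \mu_n=n+O(n^{-1/3}),\qquad \inf_n(\lambda_{n+1}-\lambda_n)>0,\qquad
 \Bigl\|\sum u_n\phi_n\Bigr\|_{H^1}^2\asymp\sum n^2|u_n|^2.
\end{equation}
\end{lemma}
\begin{proof}
The piecewise linear interpolant $\sigma_n$ of $\sigma$ with mesh $\pi/n$
satisfies $\|\sigma_n'\|_\infty\le Cn^{2/3}$ and
$\|\sigma-\sigma_n\|_\infty\le Cn^{-1/3}$. Integrating the contribution of
$\sigma_n$ by parts, we get
\[
 \Bigl|\int_0^\pi\sigma\,(u^2)'\dd x\Bigr|
 \le Cn^{2/3}\|u\|_2^2+Cn^{-1/3}\|u\|_2\|u'\|_2
 \le Cn^{2/3}\|u\|_2^2+Cn^{-4/3}\|u'\|_2^2.
\]
For large $n$, min--max comparison with $-\partial_x^2$ gives
$|\lambda_n-n^2|\le Cn^{2/3}$. The claims in \eqref{eq:asymptotics} follow,
using simplicity for the second and the spectral theorem for the third.
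\end{proof}

\subsection{Analytic dependence on the path}
\begin{lemma}\label{lem:analytic}
The numbers $\lambda_n$ and $C_{mn}=\int_0^\pi\phi_m^2\phi_n^2\dd x$ are
real-analytic functions of $\sigma\in C[0,\pi]$.
\end{lemma}
\begin{proof}
The map
$(\sigma,\lambda,\phi)\mapsto(A_\sigma\phi-\lambda\phi,\|\phi\|_2^2-1)$ is a
continuous polynomial from $C[0,\pi]\times\R\times H_0^1$ to $H^{-1}\times\R$.
At a simple normalized eigenpair its differential in $(\lambda,\phi)$ is
invertible. The implicit function theorem gives a local analytic branch of
eigenpairs. The index $n$ is constant along the branch, since all eigenvalues
are continuous in $\sigma$ by min--max. Finally, $C_{mn}$ does not depend on
the signs of the eigenfunctions.
\end{proof}

\section{Almost-sure Diophantine bounds and twist}\label{sec:prob}
\subsection{Diophantine bounds for the wave frequencies}
An integer combination $a+\sum_nc_n\mu_n$ has \emph{height at most $N$} if
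$|a|\le N$, all $|c_n|\le N$, and $c_n=0$ for $n>N$. Its \emph{length} is the
number of nonzero $c_n$. Imaginary frequencies are allowed.

\begin{proposition}\label{prop:dioph}
Almost surely, for every $d\ge1$ there are $0<\gamma_d\le1\le\tau_d$ such that
\begin{equation}\label{eq:dioph}
 \Bigl|a+\sum_nc_n\mu_n\Bigr|\ge\gamma_dN^{-\tau_d}
\end{equation}
for all $N\ge1$ and all $(a,c)\ne0$ of length at most $d$ and height at most
$N$. In particular, no $\lambda_n$ vanishes.
\end{proposition}
\begin{proof}
Write $\rho B_x=\sigma^\circ(x)+sx$ with $s=\rho B_\pi/\pi$. Then $s$ is a
nondegenerate Gaussian variable, independent of the bridge $\sigma^\circ$.
Moreover $\lambda_n=\lambda_n^\circ+s$, where $\lambda_n^\circ$ are the
eigenvalues of $A_{\sigma^\circ}$. The event in question is measurable, since
the $\mu_n$ are continuous in the path. By Fubini's theorem it suffices to fix
a $1/3$-H\"older bridge and prove the claim for Lebesgue-almost every $s$.
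Put $g=\inf(\lambda_{n+1}^\circ-\lambda_n^\circ)>0$. Length zero is trivial, so
we consider combinations of length exactly $d$.

Let $n_1<\dots<n_d\le N$ be the indices that occur, and let
\[
 Q(s)=\prod_{\epsilon\in\{\pm1\}^d}
 \Bigl(a+\sum_{j=1}^d\epsilon_jc_{n_j}\sqrt{\lambda_{n_j}^\circ+s}\Bigr).
\]
This product is even in each square root, so it is a polynomial in $s$, of
degree at most $D=2^d$. At $s_0=-\lambda_{n_1}^\circ-g$ the first root is
$i\sqrt g$ and all the others are real. Every factor therefore has imaginary
part $\pm c_{n_1}\sqrt g$, and
\[
 |Q(s_0)|\ge g^{D/2},\qquad |s_0|\le CN^2.
\]

There are $O(N^{2d+1})$ combinations of height at most $N$. The real numbers
within $N^{-2d-3}$ of a complex zero of one of their polynomials form a set of
measure $O(N^{-2})$. By the Borel--Cantelli lemma, almost every $s$ avoids
these sets for all large integers $N$. For such $s$ and $N$, each zero $z$ of
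$Q$ satisfies
\[
 |s_0-z|\le|s-z|+|s-s_0|\le C_sN^{2d+5}|s-z|,\qquad C_s\ge1.
\]
Multiplying over the zeros gives $|Q(s)|\ge g^{D/2}(C_sN^{2d+5})^{-D}$. Each of
the $D$ factors of $Q(s)$ is $O(N^2)$, so each has modulus at least
$cN^{-(2d+7)D}$. This is \eqref{eq:dioph} for large $N$. It follows for all $N$
after decreasing the constant, since a combination of height at most $N$ also
has height at most any $N'>N$.
\end{proof}

\subsection{The Melnikov conditions at zero amplitude}
Fix a $1/3$-H\"older path satisfying \eqref{eq:dioph} and a set $J$ as in
Theorem~\ref{thm:main}. Put $\mu_J=(\mu_j)_{j\in J}$ and $\cN=\N\setminus J$,
so that $\cH\subset\cN$. We use the $\ell^1$ norm on integer vectors and the
maximum norm on $\C^b$, and we write
\begin{gather*}
 \cZ=\{(k,l)\in\Z^b\times\Z^{\cN}:(k,l)\ne0,\ |l|\le2\},\qquad
 |\Omega|_*=\sup_{n\in\cN}n^{1/3}|\Omega_n|,\\
 \la k\ra=1+|k|,\qquad [l]=\sum_{n\in\cN}nl_n,\qquad
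 \la l\ra=\max(1,|[l]|).
\end{gather*}
Call $(\varpi,\Omega)\in\C^b\times\C^{\cN}$ \emph{admissible} if
$|\varpi-\mu_J|+|\Omega-\mu|_*\le1$. By \eqref{eq:asymptotics} there is
$C_1\ge\max J$ such that all admissible pairs satisfy $|\varpi|\le C_1/4$ and
$|\Omega_n-n|\le C_1n^{-1/3}/4$.

Given $k$ and a number $T\ge C_1\la k\ra$, we sort the vectors $l$ with
$|l|\le2$ into three types. We call $l$ \emph{far} if $\la l\ra>C_1\la k\ra$.
A vector that is not far is \emph{low} if it is supported in $[1,2T^3]$, and
\emph{high} otherwise. There are $O(T^6)$ low vectors.

\begin{lemma}\label{lem:types}
Let $(\varpi,\Omega)$ be admissible. If $l$ is far, then
$|k\cdot\varpi+l\cdot\Omega|\ge\la l\ra/2$. If $l$ is high, then $[l]\ne0$ and
$|l\cdot\Omega-[l]|\le C_1/T$.
\end{lemma}
\begin{proof}
The first claim follows from
$|k\cdot\varpi+l\cdot\Omega-[l]|\le C_1\la k\ra/2$. A high vector has an index
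$n>2T^3$, while $|[l]|\le T$. Hence $l=\pm(e_n-e_{n'})$ with $n'\ne n$ and
$n'>T^3$, which gives the second claim.
\end{proof}

\begin{proposition}\label{prop:melnikov}
There are $\gamma_0,\tau_0>0$ such that
\begin{equation}\label{eq:melnikov}
 |k\cdot\mu_J+l\cdot\mu|\ge\gamma_0\la l\ra\la k\ra^{-\tau_0}
 \qquad\text{for all }(k,l)\in\cZ.
\end{equation}
\end{proposition}
\begin{proof}
Take $d=b+2$ and $T=2C_1\gamma_d^{-1}(C_1\la k\ra)^{\tau_d}$. Far vectors are
covered by Lemma~\ref{lem:types}. For low $l$, the divisor has modulus at least
$\gamma_d(2T^3)^{-\tau_d}$ by \eqref{eq:dioph}. For high $l$, \eqref{eq:dioph}
with $N=C_1\la k\ra$ gives $|k\cdot\mu_J+[l]|\ge2C_1/T$, so the divisor has
modulus at least $C_1/T$. Both lower bounds are constant multiples of negative
powers of $\la k\ra$, and in both cases $\la l\ra\le C_1\la k\ra$.
\end{proof}

\subsection{The twist condition}
\begin{proposition}\label{prop:twist}
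Almost surely, the matrix
$G_J=\bigl((2-\delta_{jj'})C_{jj'}\bigr)_{j,j'\in J}$ is invertible for every
finite nonempty $J\subset\N$.
\end{proposition}
\begin{proof}
It is enough to treat one $J$. By Lemma~\ref{lem:analytic},
$D(\sigma)=\det G_J$ is real analytic on $C[0,\pi]$. For $\sigma=0$ we have
$\phi_n=\sqrt{2/\pi}\sin nx$, and $2\pi G_J$ has entries $4-\delta_{jj'}$. Its
eigenvalues lie in $\{-1,4|J|-1\}$, so $D(0)\ne0$.

Write $\rho B=L_N+Y_N$, where $L_N$ is the piecewise linear interpolant with
mesh $\pi/N$. Then $L_N$ is a nondegenerate Gaussian vector in an
$N$-dimensional space, independent of $Y_N$. When $D(Y_N)\ne0$, the function
$L\mapsto D(Y_N+L)$ on that space is analytic and not identically zero, so its
zero set is Lebesgue null. Hence
$\mathbb P(D(\rho B)=0)\le\mathbb P(D(Y_N)=0)$. The right side tends to zero,
because $Y_N\to0$ uniformly and $D(0)\ne0$.
\end{proof}

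Let $\Omega_*$ be the event that $B$ is $1/3$-H\"older continuous and the
conclusions of Propositions~\ref{prop:dioph} and~\ref{prop:twist} hold. It has
probability one and involves neither $f$ nor $J$. From now on
$\omega\in\Omega_*$, $f$, $J$ and $\beta$ are fixed. Constants may depend on
them, but never on $\nu$.

\section{Partial quartic normal form}\label{sec:NF}
\subsection{Hamiltonian formulation}
Let $\ell^2_p$ have the norm $\|q\|_p^2=\sum n^{2p}|q_n|^2$, and put
$\cE^p=\ell^2_p\times\ell^2_p$. With principal square roots, set
\[
 u=\sum_n\frac{q_n+\tq_n}{\sqrt{2\mu_n}}\,\phi_n,\qquad
 v=-i\sum_n\sqrt{\frac{\mu_n}2}\,(q_n-\tq_n)\,\phi_n.
\]
By \eqref{eq:asymptotics} and $\mu_n\ne0$, the map $w=(q,\tq)\mapsto(u,v)$ is
an isomorphism of $\cE^{1/2}$ onto the complexification of $H^1_0\times L^2$.
We call $w$ real if $(u,v)$ is real. For $n\notin\cH$ this means
$\tq_n=\overline{q_n}$. For $n\in\cH$ it means
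$(q_n,\tq_n)=e^{i\pi/4}(a_n,-b_n)$ with $a_n,b_n\in\R$, and then
$\mu_nq_n\tq_n=|\mu_n|a_nb_n$ is a hyperbolic pair.

With $v=u_t$, equation \eqref{eq:NLW} has the symplectic form
$\Sigma=\int\dd u\wedge\dd v\dd x=i\sum\dd q_n\wedge\dd\tq_n$ and the
Hamiltonian
\[
 H=H_2+P,\qquad H_2=\sum_n\mu_nq_n\tq_n,\qquad
 P=\int_0^\pi\!\int_0^{u(x)}f(s)\dd s\dd x.
\]
We write $X_G=(-i\partial_{\tq}G,\,i\partial_qG)$ and $\{G,F\}=\dd G[X_F]$.
A holomorphic Hamiltonian $G$, defined near $0\in\cE^{1/2}$, is
\emph{smoothing of order $d$} if $X_G$ is holomorphic with values in
$\cE^{5/6}$ and $\|X_G(w)\|_{5/6}=O(\|w\|_{1/2}^{d-1})$.

Since $H^1_0$ is an algebra, $u\mapsto f(u)$ is holomorphic near $0$ in
$H_0^1$. By \eqref{eq:asymptotics}, the sequence
\[
 \partial_{q_n}P=\partial_{\tq_n}P=(2\mu_n)^{-1/2}\int_0^\pi f(u)\phi_n\dd x
\]
has $\ell^2_{3/2}$ norm at most $C\|f(u)\|_{H^1}$. So $P$ and
$P_4=\frac\kappa4\int u^4$ are smoothing of order $4$, and $P-P_4$ is smoothing
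of order $6$.

Let $\zeta=(q_n,\tq_n)_{n\in\cN}$ be the normal variables, and split
$u=u_J+u_\cN$ accordingly. The part of $P_4$ with at least three normal factors
is $P_{\ge3}=\kappa\int(u_Ju_\cN^3+\frac14u_\cN^4)$. Its tangential and normal
gradients are given by the formula above, with $\kappa u_\cN^3$ and
$\kappa(3u_Ju_\cN^2+u_\cN^3)$ in place of $f(u)$. Therefore
\begin{equation}\label{eq:P3}
 |X_{P_{\ge3}}^J|\le C\|\zeta\|_{1/2}^3,\qquad
 \|X_{P_{\ge3}}^\zeta\|_{5/6}\le C\|w\|_{1/2}\|\zeta\|_{1/2}^2.
\end{equation}

\subsection{The normalization step}
Put $I=(q_j\tq_j)_{j\in J}$ and
\begin{equation}\label{eq:Z}
 Z=\tfrac12I\cdot A_JI+\sum_{n\in\cN}(V_n\cdot I)\,q_n\tq_n,\qquad
 (A_J)_{jj'}=\frac{3\kappa(G_J)_{jj'}}{4\mu_j\mu_{j'}},\quad
 (V_n)_j=\frac{3\kappa C_{nj}}{2\mu_n\mu_j}.
\end{equation}
The matrix $A_J$ is real, symmetric and invertible. Since
$C_{nj}\le\|\phi_j\|_\infty^2$, we have $|V_n|\le C/n$, so $Z$ is smoothing of
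order $4$.

\begin{proposition}\label{prop:NF}
There is a holomorphic symplectic diffeomorphism $\Phi$ near $0\in\cE^{1/2}$,
preserving real points, such that $\Phi(w)-w=O(\|w\|_{1/2}^3)$ and
\[
 H\circ\Phi=H_2+Z+P_{\ge3}+R_6,
\]
where $R_6$ is smoothing of order $6$.
\end{proposition}
\begin{proof}
\textit{Step 1: the generating function.}
Expand
\[
 P_4-P_{\ge3}=\kappa\int_0^\pi
 \bigl(\tfrac14u_J^4+u_J^3u_\cN+\tfrac32u_J^2u_\cN^2\bigr)\dd x
\]
in monomials. To a monomial $\mathfrak m=q^a\tq^{\,a'}$ attach $(k,l)=a-a'$,
split along $J$ and $\cN$. Then $|k|\le4$, $|l|\le2$ and
\[
 \{H_2,\mathfrak m\}=i(k\cdot\mu_J+l\cdot\mu)\,\mathfrak m.
\]
The monomials with $(k,l)=0$ add up to $Z$. Indeed, in $u^4$ the coefficient of
$(q_j\tq_j)^2$ is $6\phi_j^4/(2\mu_j)^2$, and that of $q_j\tq_jq_n\tq_n$,
$n\ne j$, is $24\phi_j^2\phi_n^2/(4\mu_j\mu_n)$. Let $W=P_4-P_{\ge3}-Z$, which
is smoothing of order $4$. Define $F$ by multiplying each monomial of $W$ by
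$i/(k\cdot\mu_J+l\cdot\mu)$.

\smallskip
\noindent\textit{Step 2: $F$ is smoothing.}
The finitely many $\phi_j$, $j\in J$, are bounded, and $\|\phi_n\|_2=1$. So a
coefficient of $W$ with one normal index $n$ is $O(n^{-1/2})$, and one with two
normal indices $n,m$ is $O((nm)^{-1/2})$. By \eqref{eq:melnikov}, the divisors
have modulus at least $c\la l\ra$. Thus $F$ is a finite sum of tangential
monomials multiplied by $1$, by $\sum F_nz_n$, or by $\sum F_{nm}z_nz'_m$,
where $z,z'\in\{q,\tq\}$, the indices run over $\cN$, and
\[
 |F_n|\le Cn^{-3/2},\qquad |F_{nm}|\le\frac{C}{\sqrt{nm}\,(1+|n-m|)}.
\]
Clearly $(F_n)\in\ell^2_{5/6}$. Using $n\le m(1+|n-m|)$, we also find
\[
 \sum_{n,m}\frac{n^{5/3}|F_{nm}|^2}{m}
 \le C\sum_{n,m}\frac{n^{2/3}}{m^2(1+|n-m|)^2}
 \le C\sum_{n,m}\frac1{m^{4/3}(1+|n-m|)^{4/3}}<\infty.
\]
So $(F_{nm})$, and likewise its transpose, is a Hilbert--Schmidt operator from
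$\ell^2_{1/2}$ to $\ell^2_{5/6}$. Hence $F$ is smoothing of order $4$. The
identity $\{H_2,F\}=-W$ holds at finitely supported $w$, and on all of
$\cE^{1/2}$ by continuity.

The conjugation $G(u,v)\mapsto\overline{G(\bar u,\bar v)}$ permutes the
monomials up to scalar factors and preserves the condition $(k,l)=0$. It
therefore fixes $Z$ and $W$, as well as $H_2$. The conjugate of $F$ thus solves
the same equation and contains no monomial with $(k,l)=0$, so it equals $F$.
That is, $F$ is real.

\smallskip
\noindent\textit{Step 3: the remainder.}
Near the origin, the flow $\Phi^t$ of $X_F$ exists for $|t|\le1$. It is
holomorphic and symplectic, and it preserves real points. The map
$\Phi^t(w)-w=\int_0^tX_F(\Phi^s(w))\dd s$ is holomorphic into $\cE^{5/6}$ and
is $O(\|w\|_{1/2}^3)$ there. By Cauchy's estimate,
$D\Phi^t(w)-\Id=O(\|w\|_{1/2}^2)$ as an operator from $\cE^{1/2}$ to
$\cE^{5/6}$, and hence on $\cE^{5/6}$. If $G$ is smoothing of order $4$, the
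formula
\[
 X_{G\circ\Phi^t}=(D\Phi^t)^{-1}\,X_G\circ\Phi^t
\]
now shows that $G\circ\Phi^t-G$ is smoothing of order $6$, uniformly in $t$.
Put $\Phi=\Phi^1$. Since $H_2\circ\Phi=H_2-\int_0^1W\circ\Phi^t\dd t$, the
proposition holds with
\[
 R_6=(P-P_4)+(P\circ\Phi-P)-\int_0^1(W\circ\Phi^t-W)\dd t.\qedhere
\]
\end{proof}

\section{KAM construction}\label{sec:KAM}
\subsection{The abstract KAM theorem}
Let $\xi$ range over a compact box $\Pi\subset\R^b$, and consider
\[
 N_\xi+P_\xi,\qquad
 N_\xi=\varpi(\xi)\cdot y+\sum_{n\in\cN}\Omega_n(\xi)\,q_n\tq_n,
\]
on $D(r)=\{|\operatorname{Im}\theta|<1,\ |y|<r^2,\ \|\zeta\|_{1/2}<r\}$. The
symplectic form is
$\sum\dd\theta_j\wedge\dd y_j+i\sum_{n\in\cN}\dd q_n\wedge\dd\tq_n$, and real
normal variables are as in Section~\ref{sec:NF}. Vector fields and embeddings
are measured by
\[
 \|X\|_r=\sup\bigl(|X^\theta|+r^{-2}|X^y|+r^{-1}\|X^\zeta\|_{5/6}\bigr),
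\]
with the supremum over the domain and the parameters. The corresponding
Lipschitz seminorm in $\xi$ is $\|X\|_r^{\Lip}$. We assume the following for
some $M\ge1$.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item The map $\varpi:\Pi\to\R^b$ is injective. The supremum norms and
Lipschitz constants of $\varpi$ and of $(\Omega_n-n)_{n\in\cN}$, the latter in
the norm $|\cdot|_*$, are at most $M$. So is the Lipschitz constant of
$\varpi^{-1}$. Moreover, $\Omega_n>0$ for $n\notin\cH$ and $\Omega_n/i>0$ for
$n\in\cH$.
\item For $(k,l)\in\cZ$, the zero set of $k\cdot\varpi+l\cdot\Omega$ is
Lebesgue null. For $1\le|l|\le2$, we have $|l\cdot\Omega|\ge1/M$ on $\Pi$.
\item $P_\xi$ is real at real points, and $X_{P_\xi}$ is holomorphic on $D(r)$
with normal component in $\cE^{5/6}$.
\end{enumerate}

\begin{theorem}[P\"oschel {\cite[Theorem~A]{Poschel}};
Yuan {\cite[Theorem~2.5]{Yuan03}}]\label{thm:KAM}
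Let $\tau>4(b+3)$. There are $\gamma,C_2>0$, depending only on $J,\cH,M,\tau$,
with the following property. If \textup{(K1)--(K3)} hold, $0<\alpha\le1$, and
\[
 \varepsilon:=\|X_{P_\xi}\|_r+\alpha\|X_{P_\xi}\|_r^{\Lip}\le\gamma\alpha,
\]
then there is a possibly empty Cantor set $\Pi^*\subset\Pi$ satisfying
\textup{(a)} and \textup{(b)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\xi\in\Pi^*$ there are a Diophantine vector $\varpi^\infty\in\R^b$
and a real-analytic embedding $\iota_\xi$ of $\T^b$ such that the curves
$t\mapsto\iota_\xi(\theta+\varpi^\infty t)$ are orbits of $N_\xi+P_\xi$. The
embedding is holomorphic for $|\operatorname{Im}\theta|<1/2$, and there
$\|\iota_\xi-\iota_0\|_r\le C_2\varepsilon/\alpha$, where
$\iota_0(\theta)=(\theta,0,0)$. The normal variational equations are reducible
to those of $\sum\Omega_n^\infty q_n\tq_n$, where $\Omega_n^\infty$ is real for
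$n\notin\cH$ and is nonzero and purely imaginary for $n\in\cH$.
\item There are maps $\varpi^{(m)},\Omega^{(m)}$ on $\Pi$, $m\ge0$, such that
$\varpi^{(m)}-\varpi$ and $\Omega^{(m)}-\Omega$ (in $|\cdot|_*$) are bounded by
$C_2\varepsilon$ and have Lipschitz constants at most $C_2\varepsilon/\alpha$,
and
\[
 \Pi\setminus\Pi^*\subset\bigcup_{(k,l)\in\cZ}\ \bigcup_{0\le m\le|k|}\cR^m_{kl},
 \qquad
 \cR^m_{kl}=\Bigl\{\xi\in\Pi:|k\cdot\varpi^{(m)}+l\cdot\Omega^{(m)}|
 <\frac{C_2\alpha\la l\ra}{\la k\ra^{\tau}}\Bigr\}.
\]
\end{enumerate}
\end{theorem}

\subsection{Verification of the hypotheses}
With $\tau_0$ from \eqref{eq:melnikov}, choose
\begin{equation}\label{eq:choices}
 \Pi=\Pi_\nu,\qquad r=\nu^{3/4},\qquad \alpha=\nu,\qquad
 p=b+2+(\beta+1)(\tau_0+1),\qquad \tau=7p+1.
\end{equation}
Everything below is asserted for sufficiently small $\nu$. Let $\mathcal A_\xi$
be the symplectic substitution
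\[
 q_j=\sqrt{\xi_j+y_j}\,e^{-i\theta_j},\qquad
 \tq_j=\sqrt{\xi_j+y_j}\,e^{i\theta_j}\qquad(j\in J),
\]
which leaves $\zeta$ unchanged. Up to a constant,
$H\circ\Phi\circ\mathcal A_\xi=N_\xi+P_\xi$, where
\begin{gather*}
 \varpi(\xi)=\mu_J+A_J\xi,\qquad \Omega_n(\xi)=\mu_n+V_n\cdot\xi,\\
 P_\xi=\tfrac12y\cdot A_Jy+\sum_{n\in\cN}(V_n\cdot y)\,q_n\tq_n
        +(P_{\ge3}+R_6)\circ\mathcal A_\xi.
\end{gather*}

Condition (K1) holds with $M$ independent of $\nu$, by \eqref{eq:asymptotics},
the invertibility of $A_J$, and the facts that $|V_n|\le C/n$ and
$V_n/\mu_n\in\R^b$. For (K2), each function $k\cdot\varpi+l\cdot\Omega$ is
affine in $\xi$ and is nonzero at $\xi=0$ by \eqref{eq:melnikov}, so its zero
set is null. Also $|l\cdot\Omega|\ge\gamma_0-C\nu$ for $1\le|l|\le2$.

\begin{lemma}\label{lem:perturbation}
Condition \textup{(K3)} holds, and $\varepsilon\le C\nu^{5/4}$.
\end{lemma}
\begin{proof}
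Allow $\xi$ to be complex, within distance $\nu/2$ of $\Pi_\nu$. Since
$r^2\ll\nu$, the map $\mathcal A_\xi$ is holomorphic in $\xi$ and on $D(r)$,
with $|q_j|\asymp|\tq_j|\asymp\sqrt\nu$ and $\|w\|_{1/2}\le C\sqrt\nu$. This
gives (K3). The first two terms of $P_\xi$ contribute $O(r^2)=O(\nu^{3/2})$ to
$\|X_{P_\xi}\|_r$. By \eqref{eq:P3} and Proposition~\ref{prop:NF}, the vector
field $X$ of $P_{\ge3}+R_6$ satisfies
\[
 |X^J|\le C(r^3+\nu^{5/2})\le C\nu^{9/4},\qquad
 \|X^\zeta\|_{5/6}\le C(\sqrt\nu\,r^2+\nu^{5/2})\le C\nu^2.
\]
From $\theta_j=\frac i2\log(q_j/\tq_j)$ and $y_j=q_j\tq_j-\xi_j$ we get
$|X^\theta|\le C\nu^{-1/2}|X^J|$ and $|X^y|\le C\nu^{1/2}|X^J|$. The three
parts of $\|X\|_r$ are thus $O(\nu^{7/4})$, $O(\nu^{5/4})$ and $O(\nu^{5/4})$.
Hence $\|X_{P_\xi}\|_r\le C\nu^{5/4}$, and Cauchy's estimate in $\xi$ gives
$\|X_{P_\xi}\|_r^{\Lip}\le C\nu^{1/4}$ on $\Pi_\nu$.
\end{proof}

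Since $\varepsilon/\alpha\le C\nu^{1/4}\to0$, Theorem~\ref{thm:KAM} applies.
Let $\Pi_\nu^*$ be the resulting set. By part (b), uniformly in $m$,
\begin{equation}\label{eq:iterated}
 |\varpi^{(m)}-\mu_J|+|\Omega^{(m)}-\mu|_*\le C\nu,\qquad
 \Lip(\varpi^{(m)}-\varpi)\le C\nu^{1/4},\qquad
 \sup_n\Lip(\Omega_n^{(m)})\le C.
\end{equation}
In particular, all pairs $(\varpi^{(m)}(\xi),\Omega^{(m)}(\xi))$ are
admissible.

\subsection{The measure estimate}
\begin{proposition}\label{prop:measure}
We have $|\Pi_\nu\setminus\Pi_\nu^*|\le C\nu^{b+\beta}$.
\end{proposition}
\begin{proof}
\textit{Step 1: there are no zones of low order.}
If $\cR^m_{kl}$ is nonempty, then \eqref{eq:melnikov} and \eqref{eq:iterated}
give
\[
 \gamma_0\la l\ra\la k\ra^{-\tau_0}\le|k\cdot\mu_J+l\cdot\mu|
 \le C_2\nu\la l\ra+C\nu\la k\ra\le C\nu\la k\ra\la l\ra.
\]
So we need only consider $\la k\ra\ge K:=c\nu^{-1/(\tau_0+1)}$. Fix such a $k$,
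and fix $m$.

\smallskip
\noindent\textit{Step 2: transversality.}
Let $\Delta=k\cdot\varpi^{(m)}+l\cdot\Omega^{(m)}+a$, with $|l|\le2$ and
$a\in\Z$. Let $e$ be the Euclidean unit vector in the direction of $A_Jk$.
Since $A_J$ is symmetric and invertible, $k\cdot A_Je\ge c|k|$. For $\xi$ and
$\xi+te$ in $\Pi_\nu$, \eqref{eq:iterated} yields
\[
 |\Delta(\xi+te)-\Delta(\xi)|\ge(c|k|-C\nu^{1/4}|k|-C)\,|t|\ge|t|,
\]
because $K\to\infty$ as $\nu\to0$. Thus the set $\{|\Delta|\le\delta\}$ meets
each line parallel to $e$ in a set of diameter at most $2\delta$. By Fubini's
theorem,
\begin{equation}\label{eq:slab}
 |\{\xi\in\Pi_\nu:|\Delta(\xi)|\le\delta\}|\le C\nu^{b-1}\delta.
\end{equation}

\smallskip
\noindent\textit{Step 3: counting.}
Apply Lemma~\ref{lem:types} with $T=\la k\ra^p$, which exceeds $C_1\la k\ra$.
The zones of far vectors are empty, since $C_2\nu<1/2$. For every other $l$,
the threshold defining $\cR^m_{kl}$ is at most
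$C_1C_2\nu\la k\ra^{1-\tau}\le T^{-7}$. By \eqref{eq:slab}, the $O(T^6)$ zones
of low vectors have total measure at most $C\nu^{b-1}/T$. The zone of a high
vector lies in
\[
 \{\xi\in\Pi_\nu:|k\cdot\varpi^{(m)}(\xi)+a|\le2C_1/T\}
\]
with $a=[l]$, and $a$ takes only $O(\la k\ra)$ values. Using \eqref{eq:slab}
again, we obtain
\[
 \Bigl|\bigcup_l\cR^m_{kl}\Bigr|\le C\nu^{b-1}\la k\ra^{1-p}.
\]
For each $k$ there are $\la k\ra$ values of $m$. With $p$ as in
\eqref{eq:choices}, this gives
\[
 |\Pi_\nu\setminus\Pi_\nu^*|
 \le C\nu^{b-1}\sum_{\la k\ra\ge K}\la k\ra^{2-p}
 \le C\nu^{b-1}K^{b+2-p}\le C\nu^{b+\beta}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Zero is not an eigenvalue by Proposition~\ref{prop:dioph}, and
Proposition~\ref{prop:measure} gives \eqref{eq:measure}. For
$\xi\in\Pi_\nu^*$ put $U=\Phi\circ\mathcal A_\xi\circ\iota_\xi$. This is a
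real-analytic embedding of $\T^b$ into the real energy space, holomorphic for
$|\operatorname{Im}\theta|<1/2$. The linear torus \eqref{eq:linear-torus} is
$\mathcal A_\xi\circ\iota_0$. Since $\|\iota_\xi-\iota_0\|_r\le C\nu^{1/4}$,
the changes in $\theta$, $y$ and $\zeta$, together with the map $\Phi$, give
\[
 \|U-\mathcal A_\xi\circ\iota_0\|_{1/2}
 \le C\nu^{1/4}\bigl(\sqrt\nu+r^2/\sqrt\nu+r\bigr)+C\nu^{3/2}\le C\nu^{3/4}.
\]

The curve $w(t)=U(\theta+\varpi^\infty t)$ is holomorphic for
$|\operatorname{Im}t|<1/(2|\varpi^\infty|)$, with values in $\cE^{1/2}$. For a
$C^1$ curve in the energy space, Hamilton's equations in coordinates are
equivalent, by density, to the weak identity $\Sigma(\dot w,\cdot)=\dd H(w)$.
This identity is invariant under the symplectic map $\Phi\circ\mathcal A_\xi$,
so $w$ satisfies it. In terms of $(u,v)$ it says that $u_t=v$ and
$v_t=-A_\omega u-f(u)$ in $H^{-1}$. These equations are equivalent to
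\[
 \ddot u_n+\lambda_nu_n=-\int_0^\pi f(u)\phi_n\dd x\qquad(n\ge1),
\]
and variation of constants in each mode turns them into the mild formulation.
This proves (i) and (iii).

Along the compact torus, the differential of $\Phi\circ\mathcal A_\xi$ and its
inverse are bounded in the energy norm. The reducibility in
Theorem~\ref{thm:KAM}(a) therefore carries over to \eqref{eq:NLW}. In the
reduced system $|q_n|$ is conserved for $n\notin\cH$, while each $n\in\cH$
gives one stable and one unstable direction. This proves (ii).
\end{proof}

\appendix
\section{The quoted form of the KAM theorem}\label{app}
For $\cH=\emptyset$, Theorem~\ref{thm:KAM} is \cite[Theorem~A]{Poschel},
together with the remark on linear stability that follows it. In the notation
of that paper we take
\[
 a=0,\qquad p=\tfrac12,\qquad \bar p=\tfrac56,\qquad d=1,\qquad
 \delta=-\tfrac13,\qquad s=1,
\]
so that $p-\bar p\le\delta<0$, as required. Our statement differs from the
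original in two ways.

First, the normal modes are numbered $1,2,\dots$ in~\cite{Poschel}, whereas we
keep their spectral indices. This shifts each index by at most $b$, so the
norms and the weights $\la l\ra$ change by bounded factors. We absorb these
factors into the constants, together with $M$ and the ratio of
$\la k\ra^\tau$ to $1+|k|^\tau$. Second, a zone of step $m\ge1$ occurs
in~\cite{Poschel} only when $|k|>K_02^{m-1}$, for a constant $K_0\ge1$. We
retain only the consequence $m\le|k|$.

The extension to finitely many imaginary normal frequencies is
\cite[Theorem~2.5]{Yuan03}. We quote it as it is recorded and used in
\cite[Appendix~A]{DJY}, except that we simply leave the zones with hyperbolic
indices in the excluded union. The hyperbolic rates must be positive and
uniformly separated, which is contained in (K1) and (K2). As observed
in~\cite{DJY}, the iteration commutes with complex conjugation, for the same
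reason as in Step~2 of Proposition~\ref{prop:NF}. Hence the tori and the final
normal form are real. The measure theorems of~\cite{Poschel,Yuan03} are not
used.

\begin{thebibliography}{99}

\bibitem{Bambusi}
D. Bambusi, Birkhoff normal form for some nonlinear PDEs,
\emph{Comm. Math. Phys.} \textbf{234} (2003), 253--285.

\bibitem{BGR}
J. Bernier, B. Gr\'ebert, and G. Rivi\`ere,
Dynamics of nonlinear Klein--Gordon equations in low regularity on $\mathbb S^2$,
arXiv:2109.02267, 2021.

\bibitem{BB}
M. Berti and L. Biasco,
Branching of Cantor manifolds of elliptic tori and applications to PDEs,
\emph{Comm. Math. Phys.} \textbf{305} (2011), 741--796.

\bibitem{DG}
A. Delshams and P. Guti\'errez,
Estimates on invariant tori near an elliptic equilibrium point of a Hamiltonian
system, \emph{J. Differential Equations} \textbf{131} (1996), 277--303.

\bibitem{DJY}
Y. Dong, W. Jian, and X. Yuan,
Almost-sure quenched KAM tori for nonlinear wave equations with a spatial
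white-noise potential, arXiv:2611.26634, 2026.

\bibitem{DJYNLS}
Y. Dong, W. Jian, and X. Yuan,
Almost-sure quenched KAM tori for cubic NLS with a spatial white-noise
potential, arXiv:2609.22808, 2026.

\bibitem{DJYSpec}
Y. Dong, W. Jian, and X. Yuan,
High-energy asymptotics for finite-interval Schr\"odinger operators with
Gaussian white-noise potential, arXiv:2606.22426, 2026.

\bibitem{FN}
M. Fukushima and S. Nakao,
On spectra of the Schr\"odinger operator with a white Gaussian noise potential,
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} \textbf{37} (1977), 267--274.

\bibitem{JV}
\`A. Jorba and J. Villanueva,
On the normal behaviour of partially elliptic lower-dimensional tori of
Hamiltonian systems, \emph{Nonlinearity} \textbf{10} (1997), 783--822.

\bibitem{LY}
Z. Liang and J. You,
Quasi-periodic solutions for 1D nonlinear wave equation with a general
nonlinearity, preprint, mp\_arc 05-75, 2005.

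\bibitem{Poschel}
J. P\"oschel, A KAM-theorem for some nonlinear partial differential equations,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{23} (1996), 119--148.

\bibitem{PoschelWave}
J. P\"oschel, Quasi-periodic solutions for a nonlinear wave equation,
\emph{Comment. Math. Helv.} \textbf{71} (1996), 269--296.

\bibitem{KG}
\emph{Quasi periodic standing waves for reversible quasilinear Klein Gordon
equations}, preprint, arXiv:2612.42859.

\bibitem{SS}
A.~M. Savchuk and A.~A. Shkalikov,
Sturm--Liouville operators with distribution potentials,
\emph{Trans. Moscow Math. Soc.} (2003), 143--192.

\bibitem{Wayne}
C.~E. Wayne,
Periodic and quasi-periodic solutions of nonlinear wave equations via KAM
theory, \emph{Comm. Math. Phys.} \textbf{127} (1990), 479--528.

\bibitem{Yuan03}
X. Yuan,
Invariant manifold of hyperbolic-elliptic type for nonlinear wave equation,
\emph{Int. J. Math. Math. Sci.} \textbf{2003} (2003), no.~18, 1111--1136.

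\bibitem{Yuan06}
X. Yuan,
Quasi-periodic solutions of nonlinear wave equations with a prescribed
potential, \emph{Discrete Contin. Dyn. Syst.} \textbf{16} (2006), 615--634.

\end{thebibliography}
\end{document}
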